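\documentclass[review,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,total={160mm,240mm}]{geometry}
\usepackage{microtype,indentfirst}
\usepackage[nobysame]{amsrefs}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Pts}{\mathcal P}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lev}{lev}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

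\begin{document}
\begin{frontmatter}

\title{Divisible subcodes of codes near the Griesmer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the length of an $[n,k,d]_q$ code $C$ exceeds the Griesmer bound by $\delta$, where $q=p^f$ and $p^e$ divides $d$. We prove that $C$ has a subcode of codimension at most $\delta$ which is $p^{\max\{0,\,e-f+1-(3f+4)\delta\}}$-divisible. The case $\delta=0$ is Ward's recently settled conjecture. The codimension $\delta$ is best possible, and the coefficient $3f+4$ cannot be lowered below $f$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A linear code is \textit{$\Delta$-divisible} when $\Delta$ divides the Hamming weight $\wt(c)$ of each of its codewords. The study of these codes was begun by Ward \cite{Ward1981}, who showed that divisors prime to the characteristic come only from repeating coordinates. Over $\F_q$, with $q=p^f$ and $p$ prime, the divisors that matter are therefore the powers of $p$. The subject is surveyed in \cites{Ward2001,Kurz2025}.

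By the bound of Griesmer \cite{Griesmer1960} and Solomon and Stiffler \cite{SolomonStiffler1965}, a linear code over $\F_q$ of length $n$, dimension $k\ge1$ and minimum distance $d$ (an \textit{$[n,k,d]_q$ code}) satisfies
\begin{equation}\label{eq:griesmer}
 n\ge g_q(k,d):=\sum_{i=0}^{k-1}\ceil{\frac d{q^i}}.
\end{equation}
The difference $\delta=n-g_q(k,d)$ is the \textit{Griesmer defect}, and the codes with $\delta=0$ are the \textit{Griesmer codes}. We write $\nu_p$ for the $p$-adic valuation and $\nu_p(C)$ for the least value of $\nu_p(\wt(c))$ with $c\in C$, where $\nu_p(0)=\infty$.

Let $C$ be a Griesmer code and put $e=\nu_p(d)$. Dodunekov and Manev \cite{DodunekovManev1984} for $q=2$, and Ward \cite{Ward1998} for every prime $q$, showed that $\nu_p(C)=e$. For general $q$, Ward conjectured \cite[Conjecture 10]{Ward2001} that
\begin{equation}\label{eq:ward}
 \nu_p(C)\ge e-f+1.
\end{equation}
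After partial results of Ward \cite{Ward2001} and of Deng, Huang and Xiang \cite{DengHuangXiang2026}, this question has now been answered completely:
\begin{itemize}
 \item the inequality \eqref{eq:ward} was proved by Deng and W.~Zhang \cite[Theorem 1.1]{DengZhang2026} and by G.~Zhang \cite[Theorem 1.1]{Zhang2026}, who also discusses a reported unpublished proof of Liu;
 \item it is attained for every $q$ and every $e\ge f-1$, by G.~Zhang and Liang \cite[Theorem 2]{ZhangLiang2026}.
\end{itemize}

Much less is known when $\delta>0$. Ball, Hill, Landjev and Ward \cite{BHLW2001} studied the $[q^2+q+2,3,q^2]_q$ codes, which have defect one. Landjev and Rousseva \cite{LandjevRousseva} extended their divisibility criterion to higher dimensions, under a regularity assumption on the lines through the points of largest multiplicity. Divisibility is also known for some individual binary parameter sets of small defect; see \cite{Kurz2026}. No bound like \eqref{eq:ward} can hold for all codes of defect one, since a simplex code with one coordinate appended has two consecutive weights. In that example, however, divisibility survives on a subcode of codimension one.

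We show that this is a general phenomenon, so that the hypothesis $\delta=0$ can be removed from \eqref{eq:ward} by passing to a subcode. Throughout the paper,
\[
 \kappa=3f+\ceil{\log_p10}.
\]
Thus $\kappa\le3f+4$, and $\kappa=3f+1$ when $p\ge11$.

\begin{theorem}\label{thm:main}
Let $C$ be a $[g_q(k,d)+\delta,k,d]_q$ code with $\nu_p(d)=e$. Then for some $j\in\{0,\ldots,\delta\}$ there is a subcode $D\le C$ of codimension at most $j$ with
\[
 \nu_p(D)\ge e-f+1-\kappa(\delta-j).
\]
In particular, $C$ has a $p^{\max\{0,\,e-f+1-\kappa\delta\}}$-divisible subcode of codimension at most $\delta$.
\end{theorem}

Neither the codimension nor the loss in the exponent depends on $k$ or $d$. For $\delta=0$ the theorem is \eqref{eq:ward}. For $\delta=1$ it implies that either $\nu_p(C)\ge e-4f-3$, or some subcode of codimension one has Ward's full divisor. We deduce Theorem \ref{thm:main} from a description of the residues of all the weights of $C$ at once.

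\begin{theorem}\label{thm:structure}
Let $C$ be a $[g_q(k,d)+\delta,k,d]_q$ code with $\nu_p(d)=e\ge f+\kappa\delta$. Then there are integers $j\in\{0,\ldots,\delta\}$ and $m\ge0$ with $m+j<p^{e-\kappa(\delta-j+1)}$, and linear maps $\alpha:C\to\F_q^{m+j}$ and $\beta:C\to\F_q^{m}$ having no identically zero coordinate, such that for every $c\in C$ the least nonnegative residue of $\wt(c)$ modulo $p^{e-f+1-\kappa(\delta-j)}$ equals
\[
 \wt(\alpha(c))-\wt(\beta(c)).
\]
\end{theorem}

Example \ref{ex:sharp} shows that the codimension in Theorem \ref{thm:main} cannot be reduced. It also shows that a loss linear in $\delta$ is unavoidable: the theorem fails if $\kappa$ is replaced by a number smaller than $f$, even if much larger codimensions are allowed. So the loss is optimal up to the factor $\kappa/f\le3+4/f$. We do not determine the best coefficient, and leave open whether it is $f$.

The outer induction of our proof, by shortening at points of large multiplicity, is that of Ward \cite[Proposition 13]{Ward2001} and of Deng and Zhang \cite{DengZhang2026}, and we use the shortening criterion of \cite{DengZhang2026}. In particular, we do not give a new proof of the case $\delta=0$. For $\delta>0$ the shortened codes are no longer divisible, and the main work is to fit their residues together without a loss at each of the $k$ steps. This is done in Section \ref{sec:levels}.

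\section{Preliminaries}
\label{sec:prelim}

\subsection{Signed multisets and weight functions}

Let $V$ be a vector space of dimension $k$ over $\F_q$, with dual space $V^*$, and let $\Pts(V)$ be its set of points, that is, of $1$-dimensional subspaces. Lines and planes always lie in $\PG(V^*)$ and are regarded as sets of points. The line through two points $P,X$ is written $PX$. For $P=\langle\lambda\rangle\in\Pts(V^*)$ put $V_P=\ker\lambda$, and for $x\in\Pts(V)$ write $P\perp x$ if $x\subseteq V_P$. For a real number or function $u$ we put $u^+=\max\{u,0\}$ and $u^-=\max\{-u,0\}$.

The \textit{length} of a function $w:\Pts(V)\to\Q$ is
\[
 \ell(w)=q^{1-k}\sum_{x\in\Pts(V)}w(x).
\]
The \textit{shortening} $w|_P$ is the restriction of $w$ to $\Pts(V_P)$. Its length is computed in $V_P$, so that
\begin{equation}\label{eq:restrict}
 \ell(w|_P)\le q\,\ell(w)\quad\text{if }w\ge0.
\end{equation}
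We allow $k=0$. The only function is then the empty one, which we regard as the zero function.

For $E:\Pts(V^*)\to\Q$, define
\[
 w_E(x)=\sum_{P\not\perp x}E(P),\qquad |E|=\sum_PE(P).
\]
The points of $(V_P)^*=V^*/P$ correspond to the lines $L$ through $P$. The \textit{projection} of $E$ from $P$ is the function
\[
 E_P(L)=\sum_{X\in L\setminus\{P\}}E(X).
\]

\begin{lemma}\label{lem:basic}
Every $w:\Pts(V)\to\Q$ equals $w_E$ for a unique $E:\Pts(V^*)\to\Q$. Moreover,
\[
 \ell(w)=|E|,\qquad w|_P=w_{E_P},\qquad \ell(w|_P)=\ell(w)-E(P).
\]
\end{lemma}

\begin{proof}
Suppose first that $w=w_E$. For each $P$ there are $q^{k-1}$ points $x$ with $P\not\perp x$, which gives the first formula. The second holds because all points of $L\setminus\{P\}$ have the same kernel in $V_P$. The third follows from the first two. It shows that the linear map $E\mapsto w_E$ is injective, and hence bijective.
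\end{proof}

If $E$ is integer-valued, we call $E$ a \textit{signed multiset} and $w_E$ a \textit{weight function}. Differences and shortenings of weight functions are weight functions, and their lengths are integers. Directly from the definition,
\begin{equation}\label{eq:range}
 -|E^-|\le w_E(x)\le|E^+|,\qquad \sum_{P\perp x}E(P)=\ell(w_E)-w_E(x).
\end{equation}

For a code $C$, take $V=C$ and let $\M_C(P)$ be the number of coordinates whose coordinate form spans $P$. Then $w_{\M_C}$ is the Hamming weight on $C$. Its length is the \textit{effective length} of $C$, the number of coordinates not identically zero on $C$. Its shortening at $P$ is the Hamming weight on the subcode $C_P$.

\subsection{Properties of shortenings}

The first lemma is the criterion of Deng and Zhang.

\begin{lemma}[{\cite[Theorem 3.5]{DengZhang2026}}]\label{lem:criterion}
Let $w$ be a weight function and let $t\ge1$. If $w|_P\equiv0\pmod{p^t}$ for more than $(q-1)p^{t-1}$ points $P$, then $w\equiv0\pmod{p^t}$.
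\end{lemma}

In \cite{DengZhang2026} this is stated for the Hamming weight of a code of dimension $k\ge2$. The form above follows: the hypothesis forces $k\ge2$, and adding a large multiple of $p^t$ to every multiplicity turns a signed multiset into the multiset of a code without changing its weights modulo $p^t$.

The next lemma is a standard second moment estimate; see, for instance, \cite[Section 3.1]{Zhang2026}.

\begin{lemma}\label{lem:moment}
Let $w:\Pts(V)\to\Q$ satisfy $w\ge-R$, where $R>0$. If $w|_P\ge0$ for $N\ge1$ points $P$, then $\ell(w^-)\le qR/N$.
\end{lemma}

\begin{proof}
Choose $v\in V$ uniformly at random, and let $Y$ count the given points $P$ with $v\in V_P$. These $N$ events are pairwise independent, so $Y$ has mean $N/q$ and variance $N(q-1)/q^2$. By Chebyshev's inequality, $Y=0$ has probability at most $(q-1)/N$. Since $Y=0$ whenever $v\ne0$ and $w(\langle v\rangle)<0$, the function $w$ is negative at no more than $q^k/N$ points.
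\end{proof}

In the opposite direction, a short weight function cannot have a very small nonzero negative part.

\begin{lemma}\label{lem:negative}
Let $w$ be a weight function which takes a negative value, and let $s\ge0$ be an integer with $\ell(w)<s$. Then $\ell(w^-)\ge q^{-s}$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $\ell(w)\le-1$, then $\ell(w^-)\ge1$. This covers the case $s=0$. Otherwise, write $w=w_E$ and choose $x$ with $w(x)<0$. By \eqref{eq:range}, some $P\perp x$ has $E(P)\ge1$. Then $w|_P$ is negative at $x$ and has length less than $s-1$. The induction hypothesis and \eqref{eq:restrict} give $q^{1-s}\le\ell(w^-|_P)\le q\,\ell(w^-)$.
\end{proof}

\section{Residues of weights and shortened codes}
\label{sec:levels}

Lemma \ref{lem:criterion} passes divisibility from many shortenings to the whole space. In this section we do the same for a weaker property, namely that the residues of the weights form a short weight function.

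\subsection{Recovering a signed multiset from its projections}

The multiplicities in the following proposition are found by a majority vote, a device familiar from self-correction in property testing \cite{BLR1993}.

\begin{proposition}\label{prop:glue}
Let $B$ be a positive integer, let $F:\Pts(V^*)\to\Q$, and let $S$ be a set of more than $2(2q+1)q^2B$ points of $\Pts(V^*)$. Suppose that for every $P\in S$ the projection $F_P$ is integer-valued, with $|(F_P)^+|<B$ and $|(F_P)^-|<B$. Then there is a signed multiset $E$ with $|E^+|<2B$ and $|E^-|<2B$ such that $E_P=F_P$ for every $P\in S$.
\end{proposition}

\begin{proof}
Put $b=2q^2B$, so that $|S|>(2q+1)b\ge5b$. Let $P\in S$ and let $L$ be a line through $P$. Call a point $P'\in S$ \textit{bad for $(P,L)$} if it lies on $L$, or if the plane $\langle L,P'\rangle$ contains a line $L'\ne L$ through $P$ with $F_P(L')\ne0$. Since $F_P$ is nonzero on at most $2B-2$ lines, the number of bad points is at most
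\[
 q+1+(2B-2)q^2\le b-1.
\]
Suppose that $P'$ is not bad for $(P,L)$. We sum $F$ over $\langle L,P'\rangle\setminus PP'$ in two ways, along the lines through $P$ and along the lines through $P'$. This gives
\begin{equation}\label{eq:plane}
 F_P(L)=\sum_{Y\in L\setminus\{P\}}F_{P'}(P'Y).
\end{equation}

We first define $E$. Fix a point $X$, and let each $P\in S\setminus\{X\}$ vote for the integer $F_P(PX)$. Suppose that $P'$ is not bad for $(P,PX)$ and $P$ is not bad for $(P',P'X)$. Then \eqref{eq:plane} holds with $L=PX$, and all terms with $Y\ne X$ vanish. So $P$ and $P'$ cast the same vote. Hence at most $(b-1)|S\setminus\{X\}|$ unordered pairs of voters disagree, and some voter disagrees with at most $2(b-1)$ others. Let $E(X)$ be the vote of such a voter. Then the set
\[
 T_X=\{P\in S:\ P=X\ \text{ or }\ F_P(PX)\ne E(X)\}
\]
has fewer than $2b$ elements.

Next, let $P\in S$ and let $L$ be a line through $P$. As $|S|>(2q+1)b$, some $P'\in S$ is not bad for $(P,L)$ and lies in none of the $q$ sets $T_Y$ with $Y\in L\setminus\{P\}$. For this $P'$, the right side of \eqref{eq:plane} is $E_P(L)$. Thus $E_P=F_P$.

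Finally, suppose that $|E^+|\ge2B$. Choose a set $A$ of at most $2B$ points on which $E$ is positive and has sum at least $2B$. Say that $P\in S$ \textit{isolates} $X\in A$ if $P\notin T_X$ and the line $PX$ contains no other point of $A$. For each $X\in A$, the number of points of $S$ that fail to isolate $X$ is less than
\[
 2b+2Bq\le\tfrac52b<\tfrac12|S|.
\]
By averaging, some $P\in S$ isolates all points of a subset $A'\subseteq A$ on which $E$ has sum at least $B$. The lines $PX$ with $X\in A'$ are distinct, and $F_P(PX)=E(X)$ for each of them. So $|(F_P)^+|\ge B$, a contradiction. The same argument applies to $E^-$.
\end{proof}

\subsection{The level of a weight function}

Fix an integer $t\ge1$ for the rest of this section, and put
\[
 \Lambda=p^\kappa,\qquad Q_j=p^t\Lambda^j\quad(j\ge0),\qquad B_j=qp^{t-1}\Lambda^j\quad(j\ge-1).
\]
Then $\Lambda\ge10q^3$, and for $j\ge0$ we have
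\begin{equation}\label{eq:constants}
 B_{j-1}\le\frac{Q_j}2,\qquad \Bigl(1-\frac1q\Bigr)B_j=(q-1)\frac{Q_j}p.
\end{equation}

For a weight function $w$, let $[w]_j$ be the function whose value at $x$ is the least nonnegative residue of $w(x)$ modulo $Q_j$. In general this is not a weight function. The \textit{level} $\lev(w)$ is the least $j\ge0$ such that $[w]_j$ is a weight function of length at most $j$. If there is no such $j$, then $\lev(w)=\infty$.

Thus $\lev(w)=0$ if and only if $w\equiv0\pmod{p^t}$. Also, if $\lev(w)\le j$, then every weight function congruent to $w$ modulo $Q_j$ has the same level as $w$.

\begin{theorem}\label{thm:level}
The following hold for every $j\ge0$ and every weight function $w=w_E$, in any dimension.
\begin{enumerate}
 \item[$(\mathrm A_j)$] If $w\ge0$ and $\ell(w)\le j$, then $\lev(w)\le j$. If in addition $\lev(w)=j$, then $|E^+|<B_{j-1}$.
 \item[$(\mathrm B_j)$] If $\lev(w|_P)=j$ for more than $(1-1/q)B_j$ points $P$, then $\lev(w)\le j$.
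 \item[$(\mathrm C_j)$] If $\sum_P\bigl(j+1-\lev(w|_P)\bigr)^+\ge B_j$, then $\lev(w)\le j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $j$. Assume all three statements for all smaller indices.

\medskip
\noindent\textit{Proof of $(\mathrm A_j)$.}
If $j=0$, then $w=0$ and $E=0$. Let $j\ge1$. We may assume that $\lev(w)\ge j$. If $E(P)\ge1$, then $w|_P\ge0$ and $0\le\ell(w|_P)\le j-E(P)$, so $(\mathrm A_{j-E(P)})$ gives $\lev(w|_P)\le j-E(P)$. Since $\lev(w)>j-1$, it follows from $(\mathrm C_{j-1})$ that
\[
 |E^+|\le\sum_P\bigl(j-\lev(w|_P)\bigr)^+<B_{j-1}.
\]
By \eqref{eq:range} and \eqref{eq:constants} we get $0\le w<Q_j$. Hence $[w]_j=w$ and $\lev(w)=j$.

\medskip
We record a consequence. Let $u$ be a weight function of level $h\le j$, and write $[u]_h=w_H$. This is a nonnegative weight function of level $h$ and length at most $h$. A smaller length would give a smaller level by $(\mathrm A_{h-1})$. Together with $(\mathrm A_h)$, this shows that
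\begin{equation}\label{eq:small}
 \ell([u]_h)=h,\qquad |H^-|\le|H^+|<B_{h-1},\qquad 0\le[u]_h<Q_h/2.
\end{equation}

\medskip
\noindent\textit{Proof of $(\mathrm B_j)$.}
For $j=0$ this is Lemma \ref{lem:criterion}. Let $j\ge1$, put $B=B_{j-1}$, and let $S$ be the set of points $P$ with $\lev(w|_P)=j$. Then
\[
 |S|>\Bigl(1-\frac1q\Bigr)\Lambda B\ge10(q-1)q^2B\ge2(2q+1)q^2B.
\]
By Lemma \ref{lem:basic}, $[w]_j=w_F$ for a rational-valued function $F$. For $P\in S$ we have $w_{F_P}=[w|_P]_j$, so \eqref{eq:small} shows that Proposition \ref{prop:glue} applies. We obtain a weight function $\rho=w_G$ with
\[
 |G^+|<2B,\qquad |G^-|<2B,\qquad \rho|_P=[w|_P]_j\ge0\quad(P\in S).
\]
Lemma \ref{lem:criterion}, applied to $w-\rho$ with the help of \eqref{eq:constants}, gives $w\equiv\rho\pmod{Q_j}$. It therefore suffices to prove that $\lev(\rho)\le j$. Since $|S|>4B$, some $P\in S$ has $G(P)=0$, and so $\ell(\rho)=\ell(\rho|_P)=j$. If $\rho\ge0$, then $(\mathrm A_j)$ finishes the proof.

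Suppose instead that $\rho$ has minimum $-R<0$, attained at $x_0$. By \eqref{eq:range}, $R<2B_{j-1}$. Let $m\ge0$ be the least integer with $R\le2B_m$, so that $m\le j-1$. We claim that
\begin{equation}\label{eq:claim}
 \lev(\rho|_X)+G(X)\le m\quad\text{whenever }X\perp x_0\text{ and }G(X)\ge1.
\end{equation}
Fix such an $X$. Put $\sigma=\rho|_X$ and $i=\ell(\sigma)=j-G(X)\le j-1$.

We first show that $\lev(\sigma)\le i$. At least $(|S|-1)/q\ge10qB$ lines $L$ through $X$ contain a point of $S\setminus\{X\}$. Regard such a line as a point of $(V_X)^*$. Then $\sigma|_L\ge0$, because it is a restriction of some $\rho|_P$ with $P\in S$. Fewer than $2B$ lines have $G_X(L)<0$. Hence at least $B$ lines satisfy $\sigma|_L\ge0$ and $\ell(\sigma|_L)\le i$. In particular $i\ge0$, and each of these lines has $\lev(\sigma|_L)\le i$ by $(\mathrm A_i)$. As $B\ge B_i$, statement $(\mathrm C_i)$ gives $h:=\lev(\sigma)\le i$.

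Now consider
\[
 \tau=\sigma-[\sigma]_h=Q_h\lfloor\sigma/Q_h\rfloor.
\]
By \eqref{eq:small}, this is a weight function of length $i-h$. It is negative exactly where $\sigma$ is, and in particular at $x_0$. At any such point $\tau\le-Q_h$, so $\sigma<\tau+Q_h/2\le\tau/2$ there. Thus $\tau^-\le2\sigma^-$. Using \eqref{eq:restrict}, Lemma \ref{lem:moment} and $|S|>B_j/2$, we find
\[
 \ell(\tau^-)\le2q\,\ell(\rho^-)\le\frac{2q^2R}{|S|}<\frac{8q^2}{\Lambda^{j-m}}\le q^{-(j-m)},
\]
where the last step uses $\Lambda\ge8q^3$ and $j-m\ge1$. Lemma \ref{lem:negative} now forces $\ell(\tau)\ge j-m$. This says that $j-G(X)-h\ge j-m$, which is \eqref{eq:claim}.

By \eqref{eq:range}, $\sum_{X\perp x_0}G(X)=j+R>R$. So points $X$ as in \eqref{eq:claim} exist, and therefore $m\ge1$. The minimality of $m$ gives $R>2B_{m-1}$, and \eqref{eq:claim} yields
\[
 \sum_X\bigl(m-\lev(\rho|_X)\bigr)^+\ge\sum_{X\perp x_0}G^+(X)>R>B_{m-1}.
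\]
By $(\mathrm C_{m-1})$ we conclude that $\lev(\rho)\le m-1\le j$.

\medskip
\noindent\textit{Proof of $(\mathrm C_j)$.}
Suppose that $\lev(w)>j$. For each $i\le j$, statement $(\mathrm B_i)$ shows that at most $(1-1/q)B_i$ points $P$ have $\lev(w|_P)=i$. Hence
\[
 \sum_P\bigl(j+1-\lev(w|_P)\bigr)^+
 \le\Bigl(1-\frac1q\Bigr)B_j\sum_{s\ge0}\frac{s+1}{\Lambda^s}
 =\frac{1-1/q}{(1-1/\Lambda)^2}\,B_j<B_j,
\]
because $\Lambda\ge2q$. This proves $(\mathrm C_j)$ and closes the induction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:structure}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We apply Section \ref{sec:levels} with $t=e-f+1-\kappa\delta\ge1$. Then
\[
 Q_j=p^{e-f+1-\kappa(\delta-j)},\qquad B_j=p^{e-\kappa(\delta-j)}.
\]
In particular, $Q_i$ divides $d$ and $B_i\le p^e$ for $0\le i\le\delta$. Keeping $d$ and $\delta$ fixed, we prove the following by induction on $k\ge1$.

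\smallskip
\textit{Let $0\le i\le\delta$. If a $k$-dimensional code $C$ has minimum distance at least $d$ and effective length at most $g_q(k,d)+i$, then its Hamming weight $w$ has level at most $i$.}
\smallskip

Write $d=sq^{k-1}+\eta$ with $0\le\eta<q^{k-1}$, and let $G=\M_C-s$. Then $w_G=w-sq^{k-1}\ge\eta$.

Suppose first that $\eta=0$, as is always the case for $k=1$. Then $g_q(k,d)=s\,|\Pts(C^*)|$, so $w_G=w-d$ is a nonnegative weight function of length at most $i$. It has level at most $i$ by $(\mathrm A_i)$. Since $Q_i$ divides $d$, so does $w$.

Suppose now that $\eta>0$. Then $k\ge2$. As $p^e$ divides $d$ and $q^{k-1}$ does not, $p^e$ divides $q^{k-1}$ and hence $\eta$. By \eqref{eq:range},
\[
 |G^+|\ge\eta\ge p^e\ge B_i.
\]
Let $G(P)\ge1$. Since $g_q(k,d)=g_q(k-1,d)+s+1$, the subcode $C_P$ has effective length at most
\[
 g_q(k,d)+i-s-G(P)=g_q(k-1,d)+i+1-G(P).
\]
Its minimum distance is at least $d$, so \eqref{eq:griesmer} gives $0\le i+1-G(P)\le i$. The induction hypothesis yields $\lev(w|_P)\le i+1-G(P)$. Therefore
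\[
 \sum_P\bigl(i+1-\lev(w|_P)\bigr)^+\ge|G^+|\ge B_i,
\]
and $\lev(w)\le i$ by $(\mathrm C_i)$. The italicized statement follows.

For the code in the theorem, we obtain $j:=\lev(w)\le\delta$. By \eqref{eq:small}, $[w]_j=w_H$ for a signed multiset $H$ with $|H|=j$ and $|H^+|<B_{j-1}$. Put $m=|H^-|$. As coordinates of $\alpha$, take $H^+(P)$ copies of a linear form spanning $P$, for every $P$. Define $\beta$ in the same way from $H^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $e<f+\kappa\delta$, take $j=0$ and $D=C$. Otherwise, let $w$ and $j$ be as at the end of the preceding proof. Then $[w]_j$ is a nonnegative weight function of length $j$. A weight function of positive length has a point of positive multiplicity, and shortening there lowers the length by at least one. After at most $j$ shortenings we reach a subcode $D$ on which $[w]_j$ has length zero, and therefore vanishes. So $D$ is $Q_j$-divisible.
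\end{proof}

Complementation in a repeated simplex code transfers divisibility to anticodes, as was done for $\delta=0$ in \cites{Deng2026,ZhangLiang2026}. We write $\theta_k=(q^k-1)/(q-1)$.

\begin{corollary}\label{cor:anti}
Let $C$ be a code of dimension $k\ge1$ with largest weight $u$ and effective length $\sum_{i=0}^{k-1}\lfloor u/q^i\rfloor-\delta$. Then the conclusion of Theorem \ref{thm:main} holds for $C$ with $e=\nu_p(u)$.
\end{corollary}

\begin{proof}
Let $s$ be a multiple of $p^{e+1}$ exceeding every value of $\M_C$. The multiset $s-\M_C$ defines a code on the same vector space, in which $c\ne0$ has weight $sq^{k-1}-\wt(c)$. Its minimum distance $d=sq^{k-1}-u$ has valuation $e$. Its Griesmer defect is $\delta$, because $g_q(k,d)=s\theta_k-\sum_{i=0}^{k-1}\lfloor u/q^i\rfloor$. Apply Theorem \ref{thm:main} to this code, and note that corresponding weights of the two codes sum to zero modulo $p^{e+1}$.
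\end{proof}

We finish with the codes that limit any improvement of Theorem \ref{thm:main}. They are obtained by deleting subspaces from a projective space, as in \cite{SolomonStiffler1965}, and then appending coordinates.

\begin{example}\label{ex:sharp}
Let $0\le j\le\delta\le a$, and put $h=\delta-j$ and $r=1+(q-1)h$. Let
\[
 V=V_0\oplus V_1\oplus\cdots\oplus V_r,
\]
where $V_0=\F_q^{j+1}$, the space $V_1$ has dimension $a-h+1$, and each of the $h$ dimensions $a-h+1,\ldots,a$ occurs $q-1$ times among $V_2,\ldots,V_r$. Put $k_i=\dim V_i$ and $k=\dim V$. Then $k\ge a+2$, and
\[
 \sum_{i=1}^rq^{k_i-1}=q^a,\qquad
 \sum_{i=1}^r\theta_{k_i}=\frac{q^{a+1}-r}{q-1}=\theta_{a+1}-h.
\]
Take each point of $\Pts(V^*)$ once, delete the disjoint sets $\Pts(V_1^*),\ldots,\Pts(V_r^*)$, and append the first $j$ coordinate forms of $V_0$. In the resulting code $C$, a nonzero vector $v=(v_0,\ldots,v_r)$ has weight
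\[
 q^{k-1}+\omega(v_0)-\sum_{i\ge1:\ v_i\ne0}q^{k_i-1},
\]
where $\omega(v_0)$ counts the nonzero entries among the first $j$ entries of $v_0$. Thus $d=q^{k-1}-q^a$ and $e=\nu_p(d)=af$. Since $g_q(k,d)=\theta_k-\theta_{a+1}$, the Griesmer defect of $C$ is $h+j=\delta$.

A subcode $D$ of codimension less than $j$ contains a nonzero vector supported on the first $j$ entries of $V_0$. Its weight lies between $q^{k-1}+1$ and $q^{k-1}+j$, so $\nu_p(D)\le\log_pj$ however large $e$ is. With $j=\delta$, this shows that codimension $\delta$ is necessary in Theorem \ref{thm:main}.

A subcode $D$ of codimension at most $a-h$ contains a nonzero vector of $V_1$. Its weight is $q^{k-1}-q^{a-h}$, so
\[
 \nu_p(D)\le e-f(\delta-j).
\]
Take $j=0$, with $\delta$ large and $a$ large in terms of $\delta$. We see that $\kappa$ cannot be replaced by any number smaller than $f$, even if the codimension is allowed to be an arbitrary function of $q$ and $\delta$.
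\end{example}

\end{document}
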